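\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\be}{\mathbf 1}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Fusion Categories of Dimension $p^aq^br_1\cdots r_h$}
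\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We work over $\BC$, and ``dimension'' means Frobenius-Perron dimension.
A fusion category is \emph{weakly group-theoretical} if it is Morita
equivalent to one obtained from ${\rm Vec}$ by a chain of extensions by
finite groups. Etingof, Nikshych and Ostrik \cite{eno2} asked whether all
fusion categories of integer dimension have this property.

The known cases are organized by the prime factorization of the dimension.
Etingof, Gelaki and Ostrik \cite{ego} classified the fusion categories of
dimension $pq$, and semisimplicity was recently shown to be automatic in that
dimension \cite{en}. Dimension $pq^2$ was treated in \cite{jl}. The work
closest to ours is \cite{eno2}, which settles the dimensions $p^aq^b$
(Burnside's theorem), $pqr$ and $60$. Natale \cite{n} allows a square-free
cofactor in Burnside's theorem for non-degenerate braided categories. This does
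not give a cofactor for arbitrary fusion categories, because passing to the
center squares the dimension.

The purpose of this paper is to allow cofactors without assuming a braiding.
Define the \emph{admissible} integers by the following rules, in which
$p,q,r,u,v$ are primes and the exponents are arbitrary.
\begin{enumerate}
\item[(A1)] Every divisor of $4p^aq^b$ is admissible.
\item[(A2)] If $m=p^aq^bk$ is admissible, $r\nmid m$ and $r>2k$, then $rm$ is
admissible.
\item[(A3)] If $m$ is admissible and $3\nmid m$, then $3m$ is admissible.
\item[(A4)] If $m$ is admissible and $u,v>m^2$, then $u^cv^dm$ is admissible.
\end{enumerate}
Note that the bound on $r$ in (A2) does not involve $p^aq^b$.

\begin{theorem}\label{main}
Every fusion category of admissible dimension is weakly group-theoretical.
In particular, this holds in dimension
$$p^aq^br_1\cdots r_h,\qquad r_i>2r_1\cdots r_{i-1}\ \text{ for }2\le i\le h,$$
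where the $r_i$ are primes, in the dimensions $12p^aq^b$ and $3p^aq^br$ with
$r\ne3$, and in every integer dimension less than $1260$.
\end{theorem}

One would like to have $p^aq^bm$ for every square-free $m$. We do not reach
this; Remark \ref{limit} explains where the argument stops.

The paper is arranged as follows.

Section 2 collects the facts about Drinfeld centers that we use.

In Section 3 we divide the simple objects of a center into $p$-blocks and
relate the blocks to the action of the modular group.

Section 4 is the main step. There we analyze the principal block of an odd
prime which divides the dimension exactly once.

In Section 5 we study centers without Tannakian subcategories, refining the
Burnside argument of \cite{eno2}.

In Section 6 we prove Theorem \ref{main} and give some consequences.

Sections 3 and 4 are modeled on the theory of blocks of finite groups, due to
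Brauer and Osima \cite{br,os}, and on its use for simple groups \cite{bt}. Our
proofs use the modular group in place of modular representations and Sylow
subgroups.

\section{Preliminaries}

Let $\cC$ be an integral fusion category of dimension $n$, and let
$\cD=Z(\cC)$, with its positive spherical structure. This is a modular category
of dimension $n^2$. Let $I=\Irr(\cD)$. For $X\in I$ let $d_X$ be the dimension
and $\theta_X$ the twist. Let $N$ be the order of the twist of $\cD$, and put
$\cO=\BZ[\zeta_N]$. We call $X$ \emph{$p$-twisted} if $p$ divides the order of
$\theta_X$.

Let $K$ be the Grothendieck ring of $\cD$ and $V=K\ot\BC$, with $I$ as an
orthonormal basis. Multiplication by $x\in V$ is denoted by $L_x$. For
$J\subset I$, we write $V_J$ for the span of $J$ and $P_J$ for the projection
onto it.

Put $S_{XY}=\Tr(c_{Y,X^*}c_{X^*,Y})$. All conjugates of $S_{XY}$ have absolute
value at most $d_Xd_Y$, and $X$ centralizes $Y$ if and only if $S_{XY}=d_Xd_Y$.
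The characters of $K$ are $\chi_X(Y)=S_{XY}/d_X\in\cO$. The numbers
$c_X=n/d_X$ are integers, and the primitive idempotents of $V$ are
\begin{equation}\label{idem}
e_X=c_X^{-2}\sum_{Y\in I}\overline{\chi_X(Y)}\,Y.
\end{equation}
We put $e_J=\sum_{X\in J}e_X$.

For a fusion subcategory $\cL\subset\cD$ with centralizer $\cL'$, one has
$\cL''=\cL$, $\dim\cL\cdot\dim\cL'=n^2$, and
\begin{equation}\label{orth}
\sum_{Z\in\Irr(\cL)}d_Z\chi_X(Z)=
\begin{cases}\dim\cL,&X\in\cL',\\0,&X\notin\cL'.\end{cases}
\end{equation}
Also, $(\cD_{pt})'=\cD_{ad}$, and $\dim(\cL_1\vee\cL_2)$ divides
$\dim\cL_1\cdot\dim\cL_2$; see \cite{mu,gn,dgno}. We will use \emph{Burnside's
lemma} (\cite{eno2}, Lemma 7.1): if $d_X,d_Y$ are coprime and $S_{XY}\ne0$,
then $Y$ centralizes $X\ot X^*$.

Let $s=S/n$ and $t=\diag(\theta_X)$. These matrices are symmetric and unitary,
and $L_{e_J}=s^{-1}P_Js$. The assignment
$$\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto s,\qquad
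\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto t$$
defines a representation $\rho$ of $G=SL_2(\BZ/N\BZ)$ over $\BQ(\zeta_N)$
\cite{ns}. Lower unipotent matrices act by powers of $s^{-1}ts$, so they
commute with every $L_x$. For a prime $p$, let $N_p$ be the $p$-part of $N$.
The Chinese remainder theorem gives $G=G_p\times G_{p'}$, and accordingly
$s=s_ps_{p'}$ and $t=t_pt_{p'}$. Each factor of $G$ is generated by its upper
and lower unipotent matrices. The matrices $s_p,s_{p'}$ are symmetric, since
transposing $\rho(g)$ amounts to exchanging the diagonal entries of $g$.

Let $\sigma_j(\zeta_N)=\zeta_N^j$. By Theorem II of \cite{dln},
$\sigma_j(s)s^{-1}=\rho(\diag(j,j^{-1}))$ is a signed permutation matrix. As
the first column of $s$ is positive and rational, all the signs are $+1$. We
get permutations $X\mapsto X^j$ of $I$, fixing $\be$, with
$$\sigma_j(S_{XY})=S_{X^jY},\qquad d_{X^j}=d_X,\qquad
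\theta_{X^j}=\theta_X^{j^2}.$$
Checking on $\fs$ and $\ft$, we see that $\sigma_j\circ\rho$ is $\rho$
composed with conjugation by $\diag(j,1)$. Hence $s_p$ has entries in
$\BQ(\zeta_{N_p})$, the first columns of $s_p$ and $s_{p'}$ are rational, and
\begin{equation}\label{gal}
\sigma_j((s_p)_{XY})=(s_p)_{X^jY},\qquad
j\in(\BZ/N_p\BZ)^\times\subset(\BZ/N\BZ)^\times.
\end{equation}

We also need the generalized Frobenius-Schur indicators. For $X,Y\in I$,
$Z\in\cD$ and $m\ge1$, there is a rotation operator on
$\Hom(X\ot Y^*,Z^{\ot m})$ whose $m$-th power is $\theta_Y/\theta_X$ and whose
trace is
\begin{equation}\label{rot}
\nu_m(Z)_{XY}=(s\,t^mL_Z\,t^{-m}s^{-1})_{XY}.
\end{equation}
This is \cite{ns}, Section 2 and Theorem 5.4, applied to the object
$X\boxtimes Y^*$ of $Z(\cD)=\cD\boxtimes\cD^{rev}$, whose modular
representation is $\rho\ot\overline\rho$.

Finally, for $0\ne\alpha\in\cO$, the mean of the conjugates of $|\alpha|^2$ is
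at least $1$, with equality only for roots of unity. We refer to this as
\emph{Galois averaging}. It shows that a vector over $\cO$ of squared norm
$w\in\BZ$ has at most $w$ nonzero coordinates, and that they are roots of
unity if there are exactly $w$ of them.

\section{Blocks of the Drinfeld center}

Let $\fp$ be a prime of $\cO$ above $p$, and $\cO_\fp$ the localization. We put
$X$ and $Y$ in the same \emph{block} if $\chi_X\equiv\chi_Y$ modulo $\fp$.
Lifting idempotents in the completion, we see that $e_J\in\cO_\fp K$ if and
only if $J$ is a union of blocks.

\begin{theorem}\label{blocks}
(i) The matrices in $\rho(G_{p'})$ have entries in $\cO_\fp$.

(ii) The space $V_J$ is $G_p$-stable if and only if $J$ is a union of blocks.
In particular, the blocks depend only on $p$.
\end{theorem}

We first prove a lemma. It compares a dimension with the trace of a rotation,
as in the proof of Cauchy's theorem in \cite{ksz}.

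\begin{lemma}\label{nilp}
If $x\in\cO_\fp K$ is nilpotent modulo $\fp$, then
$\rho(g)L_x\rho(g)^{-1}\equiv0$ modulo $\fp$ for some $g\in G_p$.
\end{lemma}

\begin{proof}
Write $x=\sum x_ZZ$, and let $m$ be a large power of $|\cO/\fp|$. Then
$0\equiv x^m\equiv\sum x_ZZ^m$. Modulo a prime above $\fp$, all $m$-th roots of
$\theta_Y/\theta_X$ are congruent to one of them, say $\lambda_{XY}$. So
$\nu_m(Z)_{XY}\equiv\lambda_{XY}(L_Z^m)_{XY}$, and \eqref{rot} gives
$\rho(\fs\ft^m)L_x\rho(\fs\ft^m)^{-1}\equiv0$.

Write $\fs\ft^m=g'g$ with $g'\in G_{p'}$ and $g\in G_p$. The lower right entry
$m$ of $g'$ is invertible, so $g'$ is an upper triangular matrix times a lower
unipotent one. The second factor commutes with $\rho(g)$ and $L_x$. The first
acts by a monomial matrix whose nonzero entries are roots of unity. The lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
Let $V_J$ be $G_p$-stable. Then $L_{e_J}=s^{-1}P_Js$ commutes with $G_p$.
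Suppose $e_J\notin\cO_\fp K$, and choose $\pi\in\fp\cO_\fp$ such that
$x=\pi e_J$ is integral and nonzero modulo $\fp$. Then $x^2=\pi x\equiv0$, so
$L_x\equiv0$ by Lemma \ref{nilp}, a contradiction. Thus $J$ is a union of
blocks.

This applies to the eigenspaces of $t_{p'}$. Hence $s^{-1}t_{p'}s$ is
$\fp$-integral. Together with $t_{p'}$ it generates the finite group
$\rho(G_{p'})$, which proves (i).

Conversely, let $J$ be a block, and let
$Q=s_p^{-1}P_Js_p=s_{p'}L_{e_J}s_{p'}^{-1}$. The entries of $Q$ lie in
$\BQ(\zeta_{N_p})$, which has just one prime above $p$. By (i), the first
expression is integral away from $p$, and the second is integral at $\fp$. So
the diagonal entries of $Q$ are algebraic integers. All conjugates of $Q$ are
orthogonal projections, so these entries are $0$ or $1$, and $Q$ is diagonal.
Thus $P_J$ commutes with $s_pt_ps_p^{-1}$ as well as with $t_p$, hence with
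$G_p$.
\end{proof}

The block $B_p$ which contains $\be$ is called the \emph{principal} block.

\begin{corollary}\label{princ}
Let $p$ divide $n$.

(i) If $J$ is a union of blocks and $E\in I$ is $p$-twisted, then
$\sum_{X\in J}d_X\chi_E(X)=0$.

(ii) For $X\in B_p$, the order of $\theta_X$ is a power of $p$, and $p\mid c_X$.
Some object of $B_p$ is $p$-twisted.

(iii) There is an integer $\kappa$ prime to $p$ such that for $X,Y\in B_p$ the
number $c_X(s_p)_{XY}$ lies in $\cO$ and is congruent to $\kappa d_Y$ modulo
$\fp$.

(iv) For $X\in B_p$ one has $c_X(s_{p'})_{X\be}\in p\BZ$.
\end{corollary}

\begin{proof}
(i) Since $L_{e_J}$ commutes with $t_p$, the vector $e_J$ is fixed by $t_p$.
So its coefficient at $E$ vanishes; now use \eqref{idem}.

(ii) The objects fixed by $t_{p'}$ form a union of blocks. By \eqref{idem},
$\{X\}$ is a block if and only if $p\nmid c_X$. If $t_p$ were trivial on
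$V_{B_p}$, then so would be $G_p$, and $\{\be\}$ would be a block.

(iii) We have $c_XsX=\sum_Y\chi_X(Y)Y\equiv ns\be\not\equiv0$. Applying
$s_{p'}^{-1}\in GL(\cO_\fp)$, we see that $c_Xs_pX$ is $\fp$-integral and
$c_Xs_pX\equiv ns_p\be\not\equiv0$. It is integral away from $p$ by Theorem
\ref{blocks}(i). Put $\kappa=n(s_p)_{\be\be}$. Then
$$c_X(s_p)_{XY}\equiv n(s_p)_{\be Y}=d_Yc_Y(s_p)_{Y\be}\equiv\kappa d_Y.$$
Since $ns_p\be$ is supported on $B_p$, we get $\kappa\not\equiv0$.

(iv) The number is rational. It is integral away from $p$ because
$c_Xs_{p'}X=s_p^{-1}(c_XsX)$. It is divisible by $p$ because $p\mid c_X$ and
$s_{p'}$ is integral at $p$.
\end{proof}

\begin{lemma}\label{four}
Let $n$ be even and not divisible by $8$. Then $B_2$ contains at most one
object of even dimension. If there is one, then the nonzero coordinates of
$4s_2\be$ have absolute values $3,1,1,1,2$, and only the last belongs to an
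object of even dimension.
\end{lemma}

\begin{proof}
Let $H_0,H_1\subset B_2$ consist of the objects of odd and even dimension, and
let $X\in H_1$. By Corollary \ref{princ}, $4\mid n$, $c_X\equiv2\pmod4$, and
$2s_2X$ is a vector over $\cO$ of squared norm $4$ which vanishes nowhere on
$H_0$. So $|H_0|\le4$. The coefficient of $\be$ in $e_{B_2}$ is $2$-integral,
so $16$ divides $\sum_{Y\in B_2}d_Y^2$. Hence $|H_0|=4$, and $2s_2X$ is
supported on $H_0$, with roots of unity as coordinates.

Thus $s_2$ has zero $H_1\times H_1$ block, and so does
$s_2^{-1}t_2s_2=t_2^{-1}s_2^{-1}t_2^{-1}$. So $s_2V_{H_1}$ and $t_2s_2V_{H_1}$
are orthogonal subspaces of $V_{H_0}$, and $|H_1|\le2$. The integer vector
$4s_2\be$ has squared norm $16$, is odd on $H_0$, and equals $\pm2$ on $H_1$.
This forces $|H_1|=1$ and the stated values.
\end{proof}

\section{Categories with a prime dividing the dimension once}

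Let $r$ be an odd prime which divides $n$ exactly once, and let $B=B_r$. This
section is devoted to the following result.

\begin{theorem}\label{once}
Assume that $r=3$, or that the dimensions of all objects of $B$ divide
$p^aq^bk$, where $2k<r$. Then $B\setminus\{\be\}$ contains an invertible
object, or two objects (possibly equal) which centralize each other.
\end{theorem}

We suppose until the end of the section that the conclusion is false.

By Corollary \ref{princ}, the dimensions of objects of $B$ are prime to $r$,
and the matrix $M=rs_r|_{V_B}$ has entries in $\cO$ satisfying
\begin{equation}\label{rankone}
M_{XY}\equiv M_{\be\be}\,d_Xd_Y\not\equiv0
\end{equation}
modulo the primes above $r$. Its columns have squared norm $r^2$, so
$|B|\le r^2$. On $V_B$ we have $t=t_r$. The group
$\Gamma=(\BZ/N_r\BZ)^\times$ acts on $B$, and on $\cO$ by Galois
automorphisms.

\begin{lemma}\label{kron}
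Let $X,Y\in B\setminus\{\be\}$. If $\Gamma$ fixes $S_{XY}$, for instance if it
fixes $X$, then $2\gcd(d_X,d_Y)>r$.
\end{lemma}

\begin{proof}
Let $g=\gcd(d_X,d_Y)$ and $\alpha=gS_{XY}/d_Xd_Y$. Then $\alpha$ is an integer
combination of $\chi_X(Y)$ and $\chi_Y(X)$, and $\alpha\equiv g$ modulo all
primes above $r$. It lies in a field unramified at $r$, so $r$ divides
$\alpha-g$. The conjugates of $\alpha-g$ have absolute value at most $2g$. If
$2g<r$, then $\alpha=g$, and $X$ centralizes $Y$.
\end{proof}

\begin{lemma}\label{level}
One has $N_r=r$.
\end{lemma}

\begin{proof}
Suppose not. Since $s\be=s_{r'}s_r\be$ has no zero coordinates, $t^r\ne1$ on
$V_B$. An object with twist of order $r^j$ has at least $r^{j-1}(r-1)/2$
conjugates under $\Gamma$. As $|B|\le r^2$, the order of $t$ on $V_B$ is $r^2$,
and $G_r$ acts on $V_B$ through $SL_2(\BZ/r^2\BZ)$. Let $H\subset B$ consist of
the objects with twist of order $r^2$, and let $J=B\setminus H$. For $E\in H$
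the integer $M_{\be E}$ occurs at least $r(r-1)/2$ times in the first column of
$M$, so $M_{\be E}=\pm1$.

The subgroup $\Gamma_1\subset(\BZ/r^2\BZ)^\times$ of order $r$ acts freely on
$H$. It acts trivially on $J$. Indeed, otherwise $V_B$ contains a character of
the congruence kernel $\mathfrak{sl}_2(\BF_r)$ which is trivial on the upper
nilpotent matrices and nontrivial on the diagonal ones. Under the trace form it
corresponds to a nonzero split semisimple element, so it has $r(r+1)>|B|$
conjugates, which is impossible.

For $E\in H$, let $\widehat E$ be the sum of its $\Gamma_1$-orbit. Traces from
$\BZ[\zeta_{r^2}]$ to $\BZ[\zeta_r]$ are divisible by $r$. So by \eqref{gal},
$s_r\widehat E$ is a $\Gamma_1$-invariant vector over $\cO$. It has squared
norm $r$ and is nonzero at $\be$. By Galois averaging it vanishes on $H$. Thus
$s_r\widehat E=\sum_{X\in J}M_{XE}X$ and $|J|\le r$. Since $ss_r$ commutes with
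$t_r$, the vector $ss_r\widehat E$ vanishes at $\be$, that is,
\begin{equation}\label{rel2}
\sum_{X\in J}M_{XE}\,d_X=0.
\end{equation}

Let $Q$ be the projection onto the span of the vectors $s_r\widehat E$. By
\eqref{rankone}, $rQ_{XY}\equiv(|H|/r)d_Xd_Y\not\equiv0$ for $X,Y\in J$. Let
$U$ be the image of $P_J-Q$. The $\Gamma_1$-invariants of $V_B$ are spanned by
$J$ and the $\widehat E$, and $s_r^2$ permutes the $\widehat E$. So $U$ is
$s_r$-stable, and $A=P_Js_rP_J$ equals $s_r$ on $U$ and $0$ on $U^\perp$.

Compress the identity $s_rts_r^{-1}=t^{-1}s_r^{-1}t^{-1}$ to $V_J$. Since
$\langle t\widehat E,\widehat E\rangle=0$, we get $AtA^*=t^{-1}A^*t^{-1}$.
Comparing images shows that $U$ is $t$-stable. So $t$ commutes with $Q$, which
forces $t=1$ on $V_J$. Hence $G_r$ acts trivially on $U$, and $A$ is the
projection onto $U$.

For $X,Y\in J$, the vector $s_{r'}^{-1}X$ is fixed by $t_r$, so
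$s_{XY}=\langle AY,s_{r'}^{-1}X\rangle$. Therefore $S_{XY}$ is fixed by
$\Gamma$. By \eqref{rel2} there are $X,Y\in J\setminus\{\be\}$ with
$p\nmid d_X$ and $q\nmid d_Y$, so that $\gcd(d_X,d_Y)\mid k$. If instead $r=3$,
then $|J|\le3$, and \eqref{rel2} gives such $X,Y$ with $\gcd(d_X,d_Y)=1$. Both
contradict Lemma \ref{kron}.
\end{proof}

So $\Gamma=\BF_r^\times$. From now on ``twisted'' means $r$-twisted. Let
$J\subset B$ be the set of objects with trivial twist, and let $m_X$ be the
size of the $\Gamma$-orbit of $X\in J$. On $V_J$ consider the commuting
operators $A=P_Js_rP_J$ and $\Pi$, the average over $\Gamma$. In $SL_2(\BF_r)$
we have
\begin{equation}\label{bruhat}
\fs^{-1}\ft^j\fs=\ft^{-1/j}\diag(-1/j,-j)\,\fs\,\ft^{-1/j},\qquad j\ne0.
\end{equation}
Averaging the left side over all $j\in\BF_r$ and compressing to $V_J$ gives
\begin{equation}\label{hecke}
rA^*A=1+(r-1)\Pi A.
\end{equation}

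\begin{lemma}\label{numbers}
There are rational numbers $y_X$, $X\in J$, constant on $\Gamma$-orbits, with
$y_\be=1$, and integers $f>0$ and $\delta\ne0$, such that:

(i) $fy_X\in\BZ$, $y_X\equiv d_X\pmod r$, and $\sum_{X\in J}fy_X^2=r+1$.

(ii) For twisted $E\in I$, the mean of $\chi_E(X^j)$ over $j\in\Gamma$ is
$y_X$. For twisted $E\in B$, the mean of $M_{X^jE}$ is $y_XM_{\be E}$.

(iii) $B$ has at most $(r-1)f$ twisted objects, and the sum of $d_E^2/n^2$ over
all twisted $E\in I$ is $(r-1)f/r^2$.

(iv) $d_E=\delta M_{\be E}$ for twisted $E\in B$, and $|\delta|$ is the
greatest common divisor of these dimensions.

(v) $m_Xy_X\in\BZ$, $d_X\mid m_Xy_X\delta$, and $\sum_{X\in J}y_Xd_X=-\delta$.

(vi) $\omega_X:=-fy_X\delta/d_X$ is an integer congruent to $1$ modulo $r$.
\end{lemma}

\begin{proof}
On $\Pi V_J$ the operator $rA$ is self-adjoint, and by \eqref{hecke} its
eigenvalues are $r$ or $-1$. In the basis of orbit sums it is an integer
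matrix, of rank one modulo $r$ by \eqref{rankone}. So $-1$ has multiplicity at
most one. Eigenvectors with eigenvalue $r$ are $G_r$-invariant, while $\be$ is
not. Hence there is a rational eigenvector $y=\sum y_XX$ with eigenvalue $-1$
and $y_\be=1$. Putting $f=(r+1)/\|y\|^2$, we have
\begin{equation}\label{formA}
A\xi=\xi-\frac fr\langle\xi,y\rangle y,\qquad \xi\in\Pi V_J.
\end{equation}
Thus $M_{\be\be}=r-f$, and $M_{\be X}=-fy_X$ for the other $X\in J$. With
\eqref{rankone} this gives (i). The vector $\Pi X-y_X\be$ is orthogonal to $y$,
hence $G_r$-invariant. So its images under $s$ and $s_r$ vanish at twisted
objects, which is (ii).

Let $\zeta\ne1$ be an $r$-th root of unity. By \eqref{bruhat},
$\langle t^js_rX,s_r\be\rangle=A_{\be X}$ for $X\in J$ and $j\ne0$. Fourier
inversion in $j$ gives
\begin{equation}\label{class}
\sum_{E\in B,\ \theta_E=\zeta}M_{XE}M_{\be E}=fy_X.
\end{equation}
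The case $X=\be$ gives (iii), since $s_{r'}$ is unitary and commutes with
$t_r$.

Let $g$ be the greatest common divisor of the $M_{\be E}$ for twisted $E\in B$.
It is prime to $r$, and divides each $fy_X$ by \eqref{class}. So it divides all
coefficients of
$$r(\be-s^{-1}t_rs\be)=r(\be-t^{-1}s_r\be)
=fy-\sum_{E\in B\setminus J}\theta_E^{-1}M_{\be E}E.$$
Some character of $K$ takes the value $r(1-\zeta)$ on this element. Hence
$g=1$.

Now let $\xi=P_Bs_{r'}\be\in\Pi V_J$ and $\delta=n\langle\xi,y\rangle/r$. We
have $s_r\xi=\frac1n\sum_{X\in B}d_XX$, and $\xi-\langle\xi,y\rangle\be$ is
$G_r$-invariant. So $d_E=\delta M_{\be E}$, and (iv) follows from $g=1$. By
(ii), the numbers $m_Xy_X$ and $m_Xy_Xd_E/d_X$ are sums of character values,
hence integers. Also $\sum y_Xd_X=n\langle A\xi,y\rangle=-\delta$. This proves
(v). Finally, \eqref{formA} gives $d_X=n\xi_X-fy_X\delta$. So
$\omega_X=1-c_X\xi_X$, and (vi) follows from Corollary \ref{princ}(iv).
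\end{proof}

\begin{lemma}\label{Z}
There is $Z\in J$ such that $\delta\mid d_Z$, $f\mid m_Z$ and
$d_Z=-fy_Z\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{numbers},
$$\sum_{X\in J}\frac{fy_X^2}{\omega_X}=1,\qquad \sum_{X\in J}fy_X^2=r+1,$$
and all $y_X$ are nonzero. If some $\omega_Z=1$, the lemma follows from Lemma
\ref{numbers}(i),(v). Otherwise $1/\omega_X\le1/(r+1)$ for all $X$, so all
$\omega_X$ equal $r+1$. Comparing with $X=\be$, we get $y_X=d_X$. By Lemma
\ref{numbers}(ii), every $X\in J$ then centralizes the twisted objects of $B$.
Hence $J=\{\be\}$, $f=r+1$, $\delta=-1$, and $s_r\be=-\frac1r\sum_{X\in B}d_XX$.

Let $Y\in I$ be untwisted. Then $P_Bs_{r'}^{-1}Y$ is a multiple of $\be$, so
$s_{XY}=\langle s_rX,s_{r'}^{-1}Y\rangle=d_Xs_{\be Y}$ for $X\in B$. Thus $Y$
centralizes $B$. By Lemma \ref{numbers}(iii), the sum of $d_Y^2$ over these $Y$
is $n^2/r^2$. So the subcategory generated by $B$ has dimension at most
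$r^2=\sum_{X\in B}d_X^2$, hence exactly $r^2$. It is pointed by Proposition
8.32 of \cite{eno1}, a contradiction.
\end{proof}

\begin{lemma}\label{orbits}
Apart from the orbit of $Z$, the set $J$ contains at most one $\Gamma$-orbit
$F$ of size greater than $1$. If $X\in F$, then $d_X\mid\delta$.
\end{lemma}

\begin{proof}
We begin with a dimension count. Let $W$ be a $G_r$-module generated by a
subspace of $\ker\Pi$, and let $U=W\cap V_J$. By the Bruhat decomposition, $W$
is orthogonal to $\Pi V_J$, so $U\subset\ker\Pi$. Let $\Phi$ be the sum of the
projections onto the $r+1$ subspaces $U$ and $t^js_rU$, $j\in\BF_r$. By
\eqref{bruhat} and \eqref{hecke}, the product of two different terms of this
sum has trace at most $\dim U/r$. So $\Tr\Phi^2\le2\Tr\Phi$, and
$\dim W\ge(\Tr\Phi)^2/\Tr\Phi^2\ge(r+1)\dim U/2$. Therefore
\begin{equation}\label{count}
\dim(W\cap V_{B\setminus J})\ge\tfrac12(r-1)\dim U.
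\end{equation}
Moreover, $W$ is orthogonal to the $r-1$ twisted $t$-eigencomponents of
$s_r\be$. Taking $W$ generated by all of $\ker\Pi$ and using Lemma
\ref{numbers}(iii), we get
\begin{equation}\label{total}
\sum_{X\in J/\Gamma}(m_X-1)\le2(f-1).
\end{equation}

Fix $X\in J$ with $m=m_X>1$. An element $\alpha\in\cO$ fixed by the stabilizer
of $X$ has the form $\sum_{i=1}^m\alpha_i\eta_i$, where the $\eta_i$ are the
Gauss periods of degree $m$ and $\alpha_i\in\BZ[\zeta_{N/r}]$. Let $\mu$ be the
mean of the $\alpha_i$. The $\Gamma$-conjugates of $\alpha$ have mean $-\mu$,
and by Parseval's identity their variance is
$$\Var(\alpha)=\frac rm\sum_i|\alpha_i-\mu|^2
=\frac r{m^2}\sum_{i<j}|\alpha_i-\alpha_j|^2.$$
(Estimates of this kind go back to Cassels \cite{c}; see also \cite{msy}, Lemma
3.1.) By \eqref{hecke}, the twisted parts of $s_r(X-\Pi X)$ and $s(X-\Pi X)$
have squared norm $(1-1/m)(1-1/r)$. So, summing over twisted $E$,
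\begin{equation}\label{var}
\frac1{r^2}\sum_{E\in B}\Var(M_{XE})
=\sum_{E\in I}\frac{d_E^2}{n^2}\Var(\chi_E(X))=\frac{(m-1)(r-1)}{mr}.
\end{equation}

We claim that $y_X\notin\BZ$. Otherwise each $M_{XE}$ has integer mean, so its
variance is zero or at least $2r/m$. By \eqref{var}, the set $\Sigma$ of
twisted $E\in B$ with nonzero variance has at most $(r-1)(m-1)/2$ elements. Let
$W$ be generated by the differences $X-X^j$. Its twisted part lies in
$V_\Sigma$, and so equals $V_\Sigma$ by \eqref{count}. But it is orthogonal to
$s_r\be$, which vanishes nowhere on $B$. This proves the claim.

It follows that for every twisted $E\in I$, the coefficients $\alpha_i$ of
$\chi_E(X)$ are not all equal. So at least $m-1$ of the differences
$\alpha_i-\alpha_j$, $i<j$, are nonzero. Galois averaging in \eqref{var},
together with Lemma \ref{numbers}(iii), gives
$$\frac{(r-1)f}{r^2}\cdot\frac{r(m-1)}{m^2}\le\frac{(m-1)(r-1)}{mr},$$
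that is, $m\ge f$. If $m=f$, then each $\chi_E(X)$ has the form
$\beta+\epsilon\eta_i$, where $\beta,\epsilon$ are fixed by $\Gamma$ and
$\epsilon$ is a root of unity. The periods form an integral basis of a field
unramified outside $r$, so they are not all congruent modulo any prime
$\mathfrak l\nmid r$. Hence some $\chi_E(X^j)$ is a unit at $\mathfrak l$.
Since $d_E\chi_E(X^j)/d_X\in\cO$, we get $d_X\mid d_E$, and thus
$d_X\mid\delta$.

If $f=1$, then all orbits have size $1$ by \eqref{total}. If $f>1$, then
$m_Z>1$. By \eqref{total} there is at most one further nontrivial orbit, and
its size is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{once}]
Let $R$ be the set of $\Gamma$-fixed objects of $J\setminus\{\be\}$, and put
$F=\emptyset$ if the orbit $F$ does not exist. By Lemma \ref{numbers}(v), we
have a relation with integer coefficients, in which $\be$ contributes $1$:
\begin{equation}\label{rel}
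\sum_{X\in J/\Gamma}(m_Xy_X)\,d_X=-\delta.
\end{equation}

First we show that $R\ne\emptyset$. Suppose otherwise. If $f=1$, then
$J=\{\be\}$ by \eqref{total}, contrary to Lemma \ref{numbers}(i). So $f>1$ and
$Z\ne\be$. An object of $F$ would have dimension $1$ by \eqref{rel}, so
$F=\emptyset$. Then \eqref{rel} gives $\delta=\pm1$. Since
$-f\delta=\omega_\be\equiv1\pmod r$ and $1<f<r+1$, we get $f=r-1=m_Z$. Now Lemma
\ref{numbers}(i) reads $(fy_Z)^2=2$, which is absurd.

Next, for $X\in R$ we have
\begin{equation}\label{gcd}
2\gcd(d_X,\delta)>r.
\end{equation}
Indeed, let $g=\gcd(d_X,\delta)$. By Lemma \ref{numbers}, $gy_X/d_X$ is an
integer congruent to $g$ modulo $r$, and $y_X=\chi_E(X)$ for twisted $E\in B$.
If $2g<r$, then $y_X=d_X$, so $X$ centralizes $E$.

Let $r=3$. Since $R\ne\emptyset$ and $f\mid m_Z$, the equation $\sum fy_X^2=4$
forces $f=1$, $|J|=4$ and $y_X=\pm1$. By \eqref{gcd}, $\delta\ne\pm1$, so
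$Z\ne\be$. As $y_Zd_Z=-\delta$, relation \eqref{rel} becomes
$1\pm d_X\pm d_Y=0$ for the two other objects of $R$. This contradicts Lemma
\ref{kron}.

Finally, let all dimensions in $B$ divide $p^aq^bk$, with $2k<r$. Since
$R\ne\emptyset$, Lemma \ref{kron} shows that no object of $B\setminus\{\be\}$
has dimension prime to $pq$. By \eqref{gcd} we may assume that $p\mid\delta$.
Then \eqref{rel} gives $X\in R\cup F$ with $p\nmid d_X$. It follows that
$q\mid\delta$: use \eqref{gcd} if $X\in R$, and $d_X\mid\delta$ if $X\in F$. So
\eqref{rel} also gives $Y\in R\cup F$ with $q\nmid d_Y$. The objects $X,Y$
cannot both lie in $F$, for then $d_X=d_Y$ would be prime to $pq$. So one of
them is fixed by $\Gamma$, while $\gcd(d_X,d_Y)\mid k$. This contradicts Lemma
\ref{kron}.
\end{proof}

\section{Categories with no Tannakian subcategories in the center}

In this section we assume that $\cD$ has no nontrivial Tannakian subcategory.
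By Deligne's theorem, every symmetric subcategory of $\cD$ is then ${\rm Vec}$
or ${\rm sVec}$. This applies to $\cD_{ad}\cap\cD_{pt}$. We denote its
nontrivial simple object, if there is one, by $\phi$. If $X\in I$ centralizes
$\phi$, then $\theta_{\phi\ot X}=-\theta_X$, so $\phi\ot X\ne X$.

For non-invertible $X\in I$, the subcategory generated by $X\ot X^*$ is not
pointed, since otherwise $\cD_{ad}$ would contain $d_X^2\ge4$ invertible
objects. Call a fusion subcategory $\cK$ \emph{minimal} if it is minimal among
the non-pointed ones. Such a $\cK$ is generated by $X\ot X^*$ for each of its
non-invertible simple objects $X$. Hence:
\begin{itemize}
\item $\cK\subset\cD_{ad}$, and $\cE:=\cK\cap\cK'$ equals $\cK_{pt}$, which is
trivial or generated by $\phi$;
\item no two non-invertible simple objects of $\cK$, equal or not, centralize
each other.
\end{itemize}
The simple objects of $\cE'=\cK\vee\cK'$ are the products $Z\ot Z'$ with
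$Z\in\Irr(\cK)$ and $Z'\in\Irr(\cK')$, each obtained $\dim\cE$ times. Indeed,
$\Hom(Z\ot Z',Z_1\ot Z_1')=\Hom(Z_1^*\ot Z,Z_1'\ot Z'^*)$ involves only objects
of $\cE$.

For any fusion subcategory $\cL$ and $X\in I$, applying \eqref{orth} to the
constituents of $X\ot X^*$ gives
\begin{equation}\label{norm}
d_X^2\sum_{Z\in\Irr(\cL)}|\chi_X(Z)|^2
=\sum_{Z\in\Irr(\cL)}d_Z^2|\chi_Z(X)|^2=e\dim\cL,
\end{equation}
where $e$ is the dimension of the largest subobject of $X\ot X^*$ lying in
$\cL'$. If $\cL$ is minimal and $X\in\cL$, then $e=1$, so $d_X^2\mid\dim\cL$.

The first lemma is the argument of \cite{eno2}, Section 7.

\begin{lemma}\label{power}
Let $X\in I$ be non-invertible, with $d_X$ a power of a prime $\ell$. Then
$\phi$ exists, lies in the subcategory generated by $X\ot X^*$, and does not
centralize $X$.
\end{lemma}

\begin{proof}
Choose a minimal $\cK$ in that subcategory. Then $X\notin\cK'$, as $\cK$ is not
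symmetric. It suffices to show that $X$ does not centralize $\cE$. If it does,
then by \eqref{orth}, $\sum d_Z\chi_X(Z)=0$, where $Z$ runs over $\Irr(\cK)$
modulo tensoring by $\cE$. So there is a non-invertible $Z$ with
$\ell\nmid d_Z$ and $S_{XZ}\ne0$. By Burnside's lemma, $X$ centralizes
$Z\ot Z^*$, hence $\cK$, a contradiction.
\end{proof}

\begin{lemma}\label{minimal}
Let $\cK$ be minimal, and let $r$ be a prime dividing $\dim\cK$.

(i) $\cK$ contains an $r$-twisted object.

(ii) If $r$ is odd, then for each prime $\ell$ there is a non-invertible
$X\in\Irr(\cK)$ with $\ell\nmid d_X$, such that $\chi_X(Z)\equiv d_Z$ modulo
all primes above $r$ for all $Z\in\cK$.

(iii) If $r$ is odd, then $r\mid d_Z$ for some $Z\in\Irr(\cK)$. In particular,
$r^2\mid\dim\cK$.
\end{lemma}

\begin{proof}
(i) If $r=2$ and $\phi\in\cK$, take $\phi$. In all other cases
$J=\Irr(\cE')$ is a union of $r$-blocks, as it is $I$ or is defined by
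$\chi_X(\phi)=1$. Let $x=\sum_{Z\in\Irr(\cK)}d_ZZ$. Then $x^2=(\dim\cK)x$
vanishes modulo $r$. Suppose that $\cK$ has no $r$-twisted object. Since
$\theta_{Z\ot Z'}=\theta_Z\theta_{Z'}$ for $Z\in\cK$ and $Z'\in\cK'$, the
operator $L_x$ commutes with $t_r$ on $V_J$, hence with $G_r$. So
$\rho(g)L_x\rho(g)^{-1}\be=x$ for $g\in G_r$, contrary to Lemma \ref{nilp}.

(ii) The objects $X\in I$ satisfying the stated congruences form a union $T$ of
$r$-blocks. They centralize $\cE$, since $r$ is odd. The characters
$\chi_{Z\ot Z'}$ and $\chi_Z$ agree on $\cK$, so $T$ consists of the products
$Z\ot Z'$ with $Z\in T\cap\cK$ and $Z'\in\Irr(\cK')$. Apply Corollary
\ref{princ}(i) to $T$ and an $r$-twisted $E\in\cK$. Cancelling the factor
$\dim\cK'$, we get $\sum d_Z\chi_E(Z)=0$, where $Z$ runs over $T\cap\cK$ modulo
$\cE$. The unit contributes $1$, so some other $Z$ has $\ell\nmid d_Z$.

(iii) We use Burnside's vanishing argument, as in \cite{bp}. Take $X$ as in
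(ii). If all $d_Z$ are prime to $r$, then $S_{XZ}\ne0$ for all
$Z\in\Irr(\cK)$. Galois averaging in \eqref{norm} gives
$\dim\cK\ge d_X^2+\dim\cK-1$, a contradiction.
\end{proof}

\begin{lemma}\label{large}
Let $\cK$ be minimal, and suppose that the dimensions of its simple objects
divide $u^cv^dm$, where $m\ge2$ and $u,v>m^2$ are distinct primes. Then
$u\nmid\dim\cK$.
\end{lemma}

\begin{proof}
Suppose $u\mid\dim\cK$. Assume first that $v\nmid\dim\cK$. The simple objects
of $\cK$ of dimension prime to $u$ then have dimension at most $m$. As $m^2<u$,
they span a fusion subcategory. It is not pointed by Lemma \ref{minimal}(ii),
and it is proper by Lemma \ref{minimal}(iii). This contradicts minimality.

So $v\mid\dim\cK$. Take $X$ from Lemma \ref{minimal}(ii) with
$(r,\ell)=(u,v)$, and $Y$ with $(r,\ell)=(v,u)$. Then $g=\gcd(d_X,d_Y)$ divides
$m$. Put $\tau_j=\Tr((c_{Y,X}c_{X,Y})^j)/d_Xd_Y$, a weighted mean of $j$-th
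powers of $N$-th roots of unity. By the balancing axiom and \eqref{rot},
$$d_Xd_Y\tau_j=n\theta_Y^{-j}(st^jL_Yt^{-j})_{\be X}=d_X\chi_X(x),\qquad
x=\theta_Y^{-j}\sum_Z\nu_j(Y)_{\be Z}\,Z.$$
The element $x$ is an $\cO$-combination of objects of $\cK$ and does not depend
on $X$. The same formula with $X=\be$ gives $\chi_\be(x)=d_Y$. Hence
$d_Y\tau_j\in\cO$, and $\tau_j\equiv1$ modulo the primes above $u$. By symmetry
$d_X\tau_j\in\cO$, so $g\tau_j\in\cO$.

For $j=N_u$, the number $\tau_j$ lies in a field unramified at $u$. So $u$
divides $g(1-\tau_j)$, and $2g<u$ forces $\tau_j=1$. Thus the order of
$c_{Y,X}c_{X,Y}$ divides $N_u$. Likewise it divides $N_v$. So $X$ centralizes
$Y$, a contradiction.
\end{proof}

\section{Categories with admissible dimension}

Induction on the rules (A1)--(A4) shows that divisors of admissible numbers are
admissible.

\begin{theorem}\label{pointed}
Let $\cC$ be an integral fusion category of admissible dimension $n$. Then
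$\cD=Z(\cC)$ is pointed or contains a nontrivial Tannakian subcategory.
\end{theorem}

\begin{proof}
Suppose neither holds. Let $n_0$ be the largest divisor of $n$ each of whose
prime factors divides the dimension of some minimal subcategory. Let $\cL$ be
generated by all minimal subcategories. Then $\cL'$ contains none of them, so it
is pointed, and $\cD_{ad}\subset\cL$. In \eqref{norm} we therefore have $e=1$ or
$e=2=\dim(\cL\cap\cL')$. So every prime factor of any $d_X$ divides $\dim\cL$,
and hence $d_X\mid n_0$ for all $X\in I$.

The number $n_0$ is admissible. Consider the last rule in a shortest derivation
of it. By Lemma \ref{large}, this rule is not (A4).

Suppose that it is (A2) or (A3), and let $r$ be the new prime. Then $r$ is odd
and divides $n$ exactly once. Choose a minimal $\cK$ with $r\mid\dim\cK$. By
Lemma \ref{minimal}(iii), $r\nmid\dim\cK'$. For $X\in B_r$, the sum
\eqref{orth} over $\cK'$ is congruent to $\dim\cK'$, so it is nonzero, and
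$X\in\cK''=\cK$. Also $\phi\notin B_r$, since $\theta_\phi=-1$. Thus the
objects of $B_r\setminus\{\be\}$ are non-invertible, and no two of them
centralize each other. This contradicts Theorem \ref{once}.

So $n_0\mid4p^aq^b$. Suppose that $n_0$ has at most two prime factors, one of
which is $\ell$. Take a minimal $\cK$ and a non-invertible $X\in\Irr(\cK)$. As
in Lemma \ref{power}, \eqref{orth} gives a non-invertible $Z\in\Irr(\cK)$ with
$\ell\nmid d_Z$. Then $d_Z$ is a prime power, and $Z\in\cD_{ad}$ centralizes
all invertible objects. This contradicts Lemma \ref{power}.

In the remaining case, $p$ and $q$ are odd, $n_0$ is even, and $8\nmid n$. By
Lemma \ref{minimal}(i) there is a $2$-twisted $E\in\cD_{ad}$. The invertible
objects of $B_2$ form a group, on which $\chi_E=1$. It is a $2$-group: an
element of odd order would have trivial twist by Corollary \ref{princ}(ii), and
would generate a Tannakian subcategory. So Corollary \ref{princ}(i) yields
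non-invertible $X,Y\in B_2$ with $p\nmid d_X$ and $q\nmid d_Y$.

By Lemma \ref{four}, either one of $d_X,d_Y$ is odd, or $X=Y$. In both cases
one of these dimensions is a prime power, so $\phi$ exists by Lemma
\ref{power}. Tensoring by $\phi$ changes twists by signs, so $L_\phi$ commutes
with $G_{2'}$. It fixes $s\be$, hence also $s_2\be$. But $\phi$ fixes no simple
object of odd dimension (\cite{eno1}, Remark 8.17). So the coordinates listed in
Lemma \ref{four} cannot occur, and all objects of $B_2$ have odd dimension.

Thus $d_X$ is a power of $q$, $d_Y$ is a power of $p$, and
$\chi_X(Y)\equiv d_Y\not\equiv0$ modulo a prime above $2$. By Burnside's lemma,
$Y$ centralizes $X\ot X^*$. Lemma \ref{power} for $X$ now shows that $Y$
centralizes $\phi$, and the same lemma for $Y$ shows that it does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $n=\dim\cC$, using that weakly group-theoretical
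categories are closed under extensions and Morita equivalence (\cite{eno2},
Proposition 4.1). If $\cC$ is not integral, it is an extension of a smaller
category by a $2$-group (\cite{gn}, Theorem 3.10). So let $\cC$ be integral. If
$Z(\cC)$ is pointed, then so is $\cC$. Otherwise, by Theorem \ref{pointed},
$Z(\cC)$ contains a Tannakian subcategory ${\rm Rep}(H)$ with $H\ne1$. The
de-equivariantization of its centralizer is Witt equivalent to $Z(\cC)$, so it
is the center of a fusion category $\cC_0$ of dimension $n/|H|$ (\cite{dmno},
Section 5). By Theorem 1.3 of \cite{eno2}, $\cC$ is Morita equivalent to an
$H$-extension of $\cC_0$. This completes the induction.

The families listed in the theorem are admissible by (A1)--(A3). Let $n<1260$,
so that $n$ has at most four prime factors. If it has at most three, then it
divides some $p^aq^br$ or equals $900=4\cdot3^2\cdot5^2$. If it has four and
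$3$ divides it exactly once, apply (A3). Otherwise $n=2p^aqr$ with $r\ge7$, and
(A2) applies with $k=2$.
\end{proof}

\begin{corollary}
Let $\cC$ be an integral fusion category of admissible dimension $n$.

(i) The dimensions of its simple objects divide $n$. In particular, this holds
for the irreducible representations of a semisimple quasi-Hopf algebra of
dimension $n$.

(ii) If $\cC$ is not pointed and has no nontrivial proper fusion subcategory,
then it is the representation category of a nonabelian simple group. For
$n=660$, $7920$ and $95040$, the group is $PSL_2(\BF_{11})$, $M_{11}$ and
$M_{12}$ respectively.
\end{corollary}

\begin{proof}
Both properties hold for weakly group-theoretical categories, by Theorem 1.5
and Section 9 of \cite{eno2}. The three numbers have the form
$2^a3^b\cdot5\cdot11$, and each is the order of a unique simple group.
\end{proof}

\begin{remark}\label{limit}
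Let $n=p^aq^br_1r_2$ with $r_1<r_2<2r_1$. The proof of Lemma \ref{kron}, for
$r=r_2$, then leaves the second possibility $S_{XY}=(1-r_2/r_1)d_Xd_Y$, which
we have not been able to exclude. We also do not have an analogue of Lemma
\ref{four} for odd primes, which would allow $p^aq^br^2$ in (A1).
\end{remark}

\end{document}
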